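\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\newcommand{\AFF}{\operatorname{aff}}
\newcommand{\BD}{\operatorname{bd}}
\newcommand{\BEXP}{\operatorname{b-exp}}
\newcommand{\BH}{\operatorname{bh}_1}
\newcommand{\CL}{\operatorname{cl}}
\newcommand{\CONV}{\operatorname{conv}}
\newcommand{\INT}{\operatorname{int}}
\newcommand{\RI}{\operatorname{relint}}
\newcommand{\bR}{{\mathbb{R}}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Representation theorems for ball convex bodies]{SHORT PROOFS OF THE
REPRESENTATION THEOREMS FOR BALL CONVEX BODIES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A subset of a finite dimensional normed space is ball convex if it is an
intersection of balls of radius $1$. Jahn, Martini and Richter described the
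subsets that generate a ball convex body in terms of its ball exposed faces
and points, and they represented ball hulls by increasing unions and by ball
hulls of finite sets. We give short, self-contained proofs of their four
theorems under the original hypotheses. The criterion on faces turns out to
express the connectedness of a convex set of centers, and the criterion on
exposed points follows by continuity. The theorems on unions reduce to one
estimate for a norming functional.
\end{abstract}

\maketitle


\section{Introduction}

A compact convex set in $\bR^n$ is the closed convex hull of its exposed points
\cite{Str}, and the convex hull of a set is the union of the convex hulls of its
finite subsets. Jahn, Martini and Richter \cite{JMR} found the counterparts of
these facts for ball convexity, where unit balls of a norm take over the role
of half-spaces. Their main results are two theorems on representations by
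unions and two theorems on minimal representations, the latter leading to the
formula $K=\BH(\BEXP(K))$. In this note we reprove all four. Our
Theorems~\ref{thm_union}--\ref{thm_points} are Theorems~1--4 of \cite{JMR},
which we quote by the numbering of its arXiv version. The proofs use only the
definitions and the elementary facts on convex sets listed in
Section~\ref{sec_def}.

The original proofs of the minimal representations rest on three support and
separation statements for spheres \cite[Proposition~1]{JMR} and on a
characterization of strict convexity obtained through dilatations
\cite[Lemma~3 and Proposition~2]{JMR}. For each of the two theorems a
separating ball is then moved into a touching position. We do not separate or
move balls. We compare two nested open convex sets of centers, which coincide
exactly if the larger one misses the boundary of the smaller one. This gives
both directions of Theorem~\ref{thm_faces} at once, and
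Theorem~\ref{thm_points} needs just one further identity. The original proof
for increasing unions depends on the continuity, in the Hausdorff metric, of
the hyperplane sections of a moving convex body \cite[Lemma~4]{JMR}. That
lemma, with its case analysis, is replaced by the one-line estimate
\eqref{eq_estimate}, which comes with a single argument for the dimensions
$n-1$ and $n$. We also shorten the example showing that a restriction on the
dimension is needed.

Let us indicate the earlier work and what we take from it. The duality between
a set and the set of centers of the unit balls containing it is standard; see
\cite[Section~2]{LNT} and \cite[Section~2]{MM}. Its description by the farthest
distance function appears in \cite{NNT,ML}. Finding exposed points as farthest
points is the idea of the usual proof of Straszewicz's theorem, and the fact
that an enclosing ball of radius less than $1$ touches in b-exposed points (for
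a strictly convex norm) is already used in the proof of
\cite[Theorem~4]{JMR}. The passage to a limit ball that opens our proof of
Theorem~\ref{thm_union}, the observation on segments that closes it, and the
mechanism of Example~\ref{ex_dim4} also come from \cite{JMR}. The
full-dimensional case of Theorem~\ref{thm_finite} is due to L\'angi, Nasz\'odi
and Talata \cite[Theorem~1]{LNT}, who proved it by a short compactness
argument. For the extremal structure of ball convex sets in Euclidean space we
refer to \cite{Pol,AF}, and for a survey on intersections of balls to
\cite{BLN}.


\section{Definitions and notations}\label{sec_def}

We use the terminology of \cite{JMR}. A \emph{Minkowski space} is a normed space
$(\bR^n,\|\cdot\|)$, $n \ge 1$. Its origin is $o$, and $B(y,r)$ and $S(y,r)$ are
the closed ball and the sphere with center $y$ and radius $r$. Any ball of
radius $1$ is called a \emph{unit ball}. The space is \emph{strictly convex} if
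$S(o,1)$ contains no proper segment. Equivalently, $\|rv+(1-r)u\|<1$ for all
distinct $u,v \in B(o,1)$ and all $r \in (0,1)$.

The symbols $\CL$, $\INT$, $\RI$, $\BD$, $\CONV$ and $\AFF$ stand for closure,
interior, relative interior, boundary, convex hull and affine hull, and
$\dim(S)$ means $\dim(\AFF(S))$. From classical convexity we need the following
(see \cite{Roc}). A closed convex set is the closure of its relative interior,
and an open convex set is the interior of its closure. Every $x \in S(o,1)$ has
a \emph{norming functional}, that is, a linear functional $f$ with
$f \le \|\cdot\|$ and $f(x)=1$.

The \emph{ball hull} $\BH(S)$ of $S \subseteq \bR^n$ is the intersection of all
unit balls containing $S$; it is $\bR^n$ if there are none. Thus $\BH(S)$ is
closed and convex, and two sets have the same ball hull if and only if they lie
in the same unit balls. A set $K$ is \emph{b-convex} if $K=\BH(K)$, that is, if
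it is an intersection of unit balls. It is a \emph{b-convex body} if it is also
non-empty and bounded. A set is \emph{b-bounded} if it lies in a ball of radius
less than $1$.

Let $K$ be a b-convex body. If $K \subseteq B(y,1)$ and $K \cap S(y,1)$ is
non-empty, then $S(y,1)$ is a \emph{supporting sphere} and $K \cap S(y,1)$ is an
\emph{exposed b-face} of $K$. The points $x$ for which $\{x\}$ is an exposed
b-face are the \emph{b-exposed points} of $K$, and they form the set $\BEXP(K)$.

For a bounded set $S$ we put
$$
\rho_S(y)=\sup_{x \in S}\|x-y\|, \qquad U_S=\{y \in \bR^n: \rho_S(y)<1\},
$$
with $\rho_\emptyset=0$. The \emph{farthest distance function}
$\rho_S=\rho_{\CL(S)}$ is finite and convex, hence continuous.

\begin{lemma}\label{lem_centers}
If $S$ is b-bounded, then $U_S$ is non-empty, open and convex, and
$$
\CL(U_S)=\{y: S \subseteq B(y,1)\}, \qquad \BD(U_S)=\{y: \rho_S(y)=1\}.
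$$
\end{lemma}

\begin{proof}
The first claim is immediate. Fix $y_0 \in U_S$. If $\rho_S(y) \le 1$, then
$(1-t)y+ty_0 \in U_S$ for $0<t\le 1$ by convexity. Together with continuity this
gives $\CL(U_S)=\{y:\rho_S(y) \le 1\}$, and both formulas follow.
\end{proof}


\section{Representation of ball hulls by unions}

We begin with increasing sequences, from which the statement on finite subsets
follows as in \cite{JMR}.

\begin{theorem}\label{thm_union}
Let $C_1 \subseteq C_2 \subseteq \dots$ be b-convex bodies in a Minkowski space
$(\bR^n,\|\cdot\|)$, and let $C$ be their union. If
$\dim(\BH(C)) \in \{0,1,n-1,n\}$, then
$$
\CL(C)=\BH(C).
$$
In particular, $\CL(C)$ is a b-convex body.
\end{theorem}

\begin{proof}
Put $K=\BH(C)$ and fix $p \in C_1$. The convex set $C$ lies in $B(p,2)$, and
$\CL(C) \subseteq K$. So it remains to show that $K \subseteq \CL(C)$.

\textbf{Case 1: $\dim(K) \ge n-1$.} It suffices to prove $\RI(K) \subseteq C$.
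Assume that $x \in \RI(K) \setminus C$. Since the $C_i$ are b-convex, there are
points $y_i$ with
$$
C_i \subseteq B(y_i,1) \quad\mbox{ and }\quad \|x-y_i\|>1.
$$
They satisfy $\|p-y_i\| \le 1$. After passing to a subsequence and translating,
we may suppose that $y_i \to o$. Each point of $C$ lies in all but finitely many
$B(y_i,1)$, hence in $B(o,1)$. Consequently, $K \subseteq B(o,1)$ and $\|x\|=1$.

Let $f$ be a norming functional of $x$. It attains its maximum over $K$ at the
relative interior point $x$, so it equals $1$ on all of $K$. As
$\dim(K) \ge n-1$, we get $\AFF(K)=\{z: f(z)=1\}$. For large $i$ we have
$f(x-y_i)>0$, and the points $(x-y_i)/f(x-y_i)$ lie in $\AFF(K)$ and tend to
$x \in \RI(K)$. Thus they eventually belong to $K \subseteq B(o,1)$, and then
\begin{equation}\label{eq_estimate}
\|x-y_i\| \le f(x-y_i)=f(p-y_i) \le \|p-y_i\| \le 1,
\end{equation}
contrary to the choice of $y_i$.

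\textbf{Case 2: $\dim(K)<n-1$.} Now $K \ne \bR^n$ and $\dim(K) \le 1$. Hence
$K=[a,b]$ and $\CL(C)=[c,d]$, where $a,c,d,b$ lie in this order on a line and
need not be distinct. The set $\CL(C)=(K+c-a) \cap (K+d-b)$ is b-convex, being
an intersection of translates of $K$. Therefore it contains $\BH(C)=K$.
\end{proof}

\begin{theorem}\label{thm_finite}
If $S$ is a non-empty subset of a Minkowski space $(\bR^n,\|\cdot\|)$ and
$\dim(\BH(S)) \in \{0,1,n-1,n\}$, then
$$
\BH(S)=\CL\Bigg(\bigcup_{F \subseteq S \text{ finite}} \BH(F)\Bigg).
$$
\end{theorem}

\begin{proof}
Only ``$\subseteq$'' needs a proof. Take a dense sequence $x_1,x_2,\dots$ in $S$
and put $C_i=\BH(\{x_1,\dots,x_i\})$. If some $C_i$ is $\bR^n$, we are done.
Otherwise the $C_i$ are increasing b-convex bodies whose union $C$ satisfies
$S \subseteq \CL(C) \subseteq \BH(S)$. So $\BH(S)=\BH(C)$, and this set equals
$\CL(C)$ by Theorem~\ref{thm_union}.
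\end{proof}

By \cite[Example~2]{JMR}, the condition on the dimension cannot be omitted.
The following variant can be checked by looking at faces of the unit ball.

\begin{example}\label{ex_dim4}
Let $e_1,\dots,e_4$ be the standard basis of $\bR^4$, and let $B=B(o,1)$ be the
convex hull of the compact, symmetric and spanning set
$$
M=\{(\pm\cos\varphi,0,\cos\varphi,\sin\varphi): \varphi \in \bR\}
\cup \{(0,\pm 1,\pm 1,0)\},
$$
where all choices of signs are allowed. Then the segments
$I_\alpha=[-\alpha e_1,\alpha e_1]$, $0<\alpha<1$, are b-convex, but the ball
hull of their union $C$ is the square $D=\CONV(\{\pm e_1,\pm e_2\})$. Hence the
conclusions of Theorems~\ref{thm_union} and \ref{thm_finite} fail for
$C_i=I_{i/(i+1)}$ and $S=C$.
\end{example}

\begin{proof}
Put $w=(0,0,\alpha,\sqrt{1-\alpha^2})$. The scalar products with $w$, $e_3$ and
$e_1$ have maximum $1$ on $M$. Taking convex hulls of the maximizers, we find
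that the corresponding faces of $B$ are
$$
w+I_\alpha, \qquad e_3+D, \qquad e_1+[-e_3,e_3].
$$
The balls $B+w$ and $B-w$ lie on opposite sides of the hyperplane $w^\perp$, and
both meet it in $I_\alpha$. So $I_\alpha=(B+w) \cap (B-w)$ is b-convex. In the
same way $D=(B+e_3) \cap (B-e_3)$, whence $\BH(C) \subseteq D$. Conversely, let
$C \subseteq B+y$. Then $\pm e_1-y \in B$, so the first coordinate of $y$
vanishes and $e_1-y$ lies in the third face. Thus $y \in [-e_3,e_3]$, and
$D \pm e_3 \subseteq B$ gives $D \subseteq B+y$.
\end{proof}


\section{Minimal representation of ball convex bodies}

This section is independent of the previous one. We translate both sides of
the criterion on faces into statements on the sets of centers.

\begin{theorem}\label{thm_faces}
Let $S$ be a subset of a b-bounded b-convex body $K$ in a Minkowski space
$(\bR^n,\|\cdot\|)$. Then $\BH(S)=K$ if and only if $\CL(S)$ meets every exposed
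b-face of $K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_centers}, $U_K \subseteq U_S$ are non-empty open convex sets,
and their closures consist of the centers of the unit balls containing $K$ and
$S$, respectively. Therefore
\begin{equation}\label{eq_chain}
\begin{aligned}
\BH(S)=K &\iff \CL(U_S)=\CL(U_K)\\
&\iff U_S=U_K\\
&\iff U_S \cap \BD(U_K)=\emptyset.
\end{aligned}
\end{equation}
The second step holds because an open convex set is the interior of its
closure, and the third because $U_S$ is connected. Now
$\BD(U_K)=\{y:\rho_K(y)=1\}$ is the set of centers of the supporting spheres of
$K$. Such a center $y$ lies outside $U_S$ if and only if $\rho_S(y)=1$, that is,
if and only if the compact set $\CL(S)$ meets the face $K \cap S(y,1)$.
\end{proof}

\begin{theorem}\label{thm_points}
Let $S$ be a subset of a b-bounded b-convex body $K$ in a strictly convex
Minkowski space $(\bR^n,\|\cdot\|)$. Then $\BH(S)=K$ if and only if
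$\BEXP(K) \subseteq \CL(S)$. In particular,
$$
K=\BH(\BEXP(K)),
$$
and among the closed subsets of $\bR^n$ with ball hull $K$, the set
$\CL(\BEXP(K))$ is the unique minimal one under inclusion.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{thm_faces}. Suppose that it holds.
Let $y \in U_K$ and $r=\rho_K(y)<1$, and let $x=y+ru$, $\|u\|=1$, be a point of
$K$ farthest from $y$. If $z \in K \setminus \{x\}$, then $r>0$ and $z=y+rv$ with
$v \in B(o,1) \setminus \{u\}$, so strict convexity yields
$$
\|z-(x-u)\|=\|rv+(1-r)u\|<1.
$$
Hence $S(x-u,1)$ is a supporting sphere meeting $K$ only in $x$. It follows that
$x \in \BEXP(K) \subseteq \CL(S)$, and so $\rho_S(y)=\rho_K(y)$.

Thus $\rho_S=\rho_K$ on $U_K$. By continuity, $\rho_S=\rho_K=1$ on $\BD(U_K)$,
and \eqref{eq_chain} gives $\BH(S)=K$. The remaining claims follow, since $K$
contains $\CL(\BEXP(K))$ as well as every set with ball hull $K$.
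\end{proof}


\section{An extension and an open question}

\subsection{Generalized Minkowski spaces}

It is asked in \cite[Section~8.2]{JMR} which results persist for the gauge of
a compact convex set $B$ with $o \in \INT(B)$ that need not be symmetric. With
$B(y,r)=y+rB$, the proofs of Theorems~\ref{thm_union}--\ref{thm_points} apply to
gauges as they stand, except that the bounded set $B(p,2)$ in the first proof
becomes $p+B-B$. We claim no priority for this extension. Ball hulls for gauges
are studied in \cite{LNT,MM} and in Jahn's dissertation \cite{Jahn}; we have not
compared our arguments with those of the dissertation.

\subsection{Intermediate dimensions}

The condition on the dimension in Theorems~\ref{thm_union} and \ref{thm_finite}
holds automatically if $n \le 3$ or if the norm is strictly convex
\cite[Remarks~2 and 3]{JMR}. Can the norms for which it may be omitted be
characterized by the facial structure of the unit ball?


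\end{document}
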